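\documentclass[10pt,leqno]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\normalfont(\roman{enumi})}}

\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\gm}{{\mathbb G}_m}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\Ps}{{\mathfrak P}}
\newcommand{\ia}{{\mathfrak a}}
\newcommand{\ib}{{\mathfrak b}}
\newcommand{\ic}{{\mathfrak c}}
\newcommand{\Spec}{\operatorname{Spec}}
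\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\DF}{\operatorname{DF}}

\title{On K-stability and moduli of Poisson Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction.}

Let $X$ be a complex Fano variety, possibly with log terminal
singularities. Every $\gm$-equivariant degeneration of $X$ has a
numerical invariant, the Donaldson--Futaki invariant. One says that
$X$ is {\em K-semistable} if these numbers are never negative, and
{\em K-polystable} if in addition they vanish only when the
degeneration does not change $X$. It is now known that K-polystable
Fano varieties are exactly the K\"ahler--Einstein ones, and that they
are parametrized by projective moduli spaces (see \cite{LXZ},
\cite{X}).

Assume now that $X$ carries a Poisson structure $\sigma$.
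V.~Apostolov, B.~Pym and J.~Streets \cite{APS} have proposed to test
only those degenerations to which $\sigma$ extends, much as one tests a
Higgs bundle only on invariant subsheaves. They conjecture that the
resulting {\em Poisson K-stability} governs the existence of
generalized K\"ahler metrics of constant scalar curvature, and they put
it forward as a stability condition suited to the construction of
moduli spaces. If $X$ is itself K-polystable, they show that the
condition reduces to geometric invariant theory on the space of
bivectors. Otherwise it is hard to use: their example of an unstable
surface which is stabilized by a Poisson structure is checked against
smooth test configurations only. This leaves two problems. How does one
decide Poisson K-stability when $X$ is unstable? And do the moduli
spaces exist?

In this paper we solve both problems for all Poisson del Pezzo
surfaces, singular ones included, and, in every even dimension, for
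generically symplectic Poisson structures whose degeneracy divisor is
log canonical. Let $D$ be the degeneracy divisor of $\sigma \neq 0$. We
prove that $\langle X,\sigma\rangle$ is Poisson K-polystable if and
only if the log Fano pair $(X,cD)$ is K-polystable for {\em some}
$c \in (0,1)$. In other words, $X$ must have a K\"ahler--Einstein
metric with cone singularities along $D$, for some choice of the angle.
We then show that the semistable objects form a stack of finite type
with a separated good moduli space. For Poisson structures of arbitrary
rank, we prove that it suffices to test degenerations whose central
fiber is again a Fano variety.

We rely heavily on the algebraic theory of K-stability. The last result
is the Poisson version of a theorem of C.~Li and C.~Xu \cite{LX1}, and
we obtain it by checking that their construction creates no poles. The
existence of the coefficient $c$ is a convexity statement. We deduce it
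from an inequality of C.~Xu and Z.~Zhuang \cite{XZ}, which also
underlies the convexity of the Ding functional in \cite{BLXZ}. The way
the moduli of the pairs $(X,cD)$ depend on $c$ was described in
\cite{ADL} and \cite{Z}. In the case of surfaces, our moduli space
assembles all of them into one space with a $\gm$-action, in the manner
of the master space of M.~Thaddeus \cite{T}.

We do not construct moduli spaces for Poisson structures of arbitrary
rank. Our convexity argument needs the poles of $\sigma$ to be
controlled by a divisor, and in general there is no such divisor.
Neither do we construct any generalized K\"ahler metrics.

\section{Statements and definitions.}

We work over $\C$. A {\em Fano variety} is a normal projective variety
$X$ with klt singularities such that $-K_X$ is an ample $\Q$-Cartier
divisor. We denote its dimension by $n$ and its volume $(-K_X)^n$ by
$V$. A {\em $p$-vector field} on a normal variety is a section of
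$\Lambda^p\T$ over the smooth locus. Thus a Poisson structure is a
$2$-vector field which satisfies the Jacobi identity, and an $n$-vector
field is a section $s$ of $\calo_X(-K_X)$. For surfaces, the two
notions coincide.

A {\em test configuration} for $X$ is a normal variety $\X$ with a flat
projective $\gm$-equivariant map $t:\X \to \A^1$, a relatively ample
equivariant $\Q$-line bundle, and an identification of the polarized
fiber over $1$ with $(X,-K_X)$. We denote its Donaldson--Futaki
invariant by $\DF(\X)$. It is {\em special} if the central fiber $\X_0$
is a Fano variety. Over $\gm \subset \A^1$, any test configuration is
identified with $X \times \gm$. A $p$-vector field $\sigma$ on $X$
therefore defines an invariant $p$-vector field $\Sigma$ on
$\X \setminus \X_0$, tangent to the fibers of $t$.

\begin{defn}[\cite{APS}]\label{stab}
A test configuration $\X$ is {\em admissible} for
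$\langle X,\sigma\rangle$ if $\Sigma$ has no poles on $\X$. The pair
$\langle X,\sigma\rangle$ is {\em K-semistable} if $\DF(\X) \geq 0$ for
all admissible $\X$. It is {\em K-polystable} if in addition
$\langle \X_0,\Sigma|_{\X_0}\rangle \cong \langle X,\sigma\rangle$
whenever $\X$ is admissible and $\DF(\X)=0$.
\end{defn}

\begin{remark}
In \cite{APS} the definition is given for a Poisson manifold with an
arbitrary K\"ahler class, and test configurations are polarized by
K\"ahler classes. We consider only the anticanonical class and, as is
usual for Fano varieties, only algebraic test configurations. On the
other hand, we allow $X$ to be singular.
\end{remark}

By a {\em valuation} on $X$ we will mean $v = a\ord_E$, where $E$ is a
prime divisor over $X$ and $a>0$ is rational. We denote by $A(v)$ its
log discrepancy, and we set
$$
S(v) = \frac{1}{V}\int_0^\infty
\operatorname{vol}\left(-K_X-\frac{x}{a}E\right)dx,
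\qquad \beta(v)=A(v)-S(v).
$$
A non-trivial special test configuration $\X$ is determined by the
restriction $v$ of $\ord_{\X_0}$ to $\C(X)$, and $\DF(\X)$ is a
positive multiple of $\beta(v)$ (\cite{F}, \cite{L}). Such valuations
$v$ and their multiples are called {\em special}.

\begin{theorem}\label{special}
Let $\sigma$ be a $p$-vector field on a Fano variety $X$. In both parts
of Definition~\ref{stab}, it suffices to consider admissible test
configurations which are special. In particular, a Poisson Fano variety
is K-semistable if and only if $\beta(v) \geq 0$ for every special
valuation $v$ such that
\begin{equation}\label{poi}
v(\{f,g\}) \geq v(f)+v(g), \qquad f,g \in \C(X)^*.
\end{equation}
\end{theorem}

Our main results on surfaces hold for $n$-vector fields in any
dimension $n$, and we state them in this form.

\begin{theorem}\label{main}
Let $s \neq 0$ be an $n$-vector field on a Fano variety $X$, and let
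$D$ be its divisor.
\begin{enumerate}
\item The pair $\langle X,s\rangle$ is K-semistable if and only if
$(X,cD)$ is a K-semistable log Fano pair for some rational
$c \in [0,1)$.
\item It is K-polystable if and only if $(X,cD)$ is a K-polystable log
Fano pair for some rational $c \in (0,1)$.
\item There exists $\eps>0$, depending only on $n$, such that if
$(X,D)$ is log canonical, then in {\normalfont(i)} and
{\normalfont(ii)} one can take any fixed rational $c \in (1-\eps,1)$.
\end{enumerate}
\end{theorem}

A {\em family} of Fano varieties is a flat projective map $\X \to B$
whose geometric fibers are Fano varieties, and such that the reflexive
powers $\omega_{\X/B}^{[m]}$ are flat over $B$ and commute with base
change. Denote by $\M=\M_{n,V}$ the stack of families of dimension $n$
and volume $V$, equipped with a section $s$ of $\omega_{\X/B}^{[-1]}$,
all of whose fibers $\langle X,s\rangle$ are K-semistable. The section
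is allowed to vanish identically on a fiber. For $n=2$, this is the
stack of all K-semistable Poisson del Pezzo surfaces of degree $V$.

\begin{theorem}\label{moduli}
The stack $\M$ is algebraic and of finite type. It has a separated good
moduli space $M$, whose closed points correspond to the isomorphism
classes of K-polystable pairs $\langle X,s\rangle$. For every
K-semistable pair, the point $\langle X,\lambda s\rangle \in M$ has a
limit as $\lambda \to 0$.
\end{theorem}

\begin{remark}
The coefficient $c$ cannot be chosen once and for all. Let $X$ be the
quadratic cone, that is, the quotient of $\PP^2$ by a linear
involution, and let $C \subset X$ be the image of the fixed line. There
is a Poisson structure on $X$ with $D=2C$; it comes from the one on the
second Hirzebruch surface considered in \cite{APS}. The pair
$(X,\frac14 D)$ inherits the Fubini--Study metric, so that this Poisson
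surface is K-polystable. No other $c$ works, because for
$c \neq \frac14$ the dilation of the cone has a non-zero Futaki
invariant. On the other hand, for a surface which is not log canonical
along $\frac14 D$ the value $\frac14$ is of course excluded.
\end{remark}

\subsection{The log symplectic case.}
Let $n=2m$, and let $\sigma$ be a Poisson structure on a Fano variety
$X$. We will say that $\sigma$ is {\em lc symplectic} if the $n$-vector
field $s=\sigma^m$ is non-zero, and its divisor $D$ defines a log
canonical pair $(X,D)$. This is the case, for instance, for log
symplectic Fano manifolds whose polar divisor has normal crossings.
Denote by $\Ps=\Ps_{n,V}$ the stack of families $\X \to B$ of Fano
varieties of dimension $n$ and volume $V$, equipped with an
$\calo_B$-linear Poisson bracket, whose fibers are lc symplectic and
K-semistable.

\begin{theorem}\label{sympl}
Fix a rational $c \in (1-\eps,1)$. An lc symplectic Fano variety
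$\langle X,\sigma\rangle$ is K-semistable, resp.\ K-polystable, if and
only if so is $(X,cD)$. The stack $\Ps$ is algebraic and of finite
type, and it has a separated good moduli space whose closed points
correspond to the K-polystable objects.
\end{theorem}

In the corollary below, the first claim is predicted by the conjecture
of \cite{APS}, in view of the Matsushima-type obstruction recalled
there. The second one shows that a Poisson structure can indeed
stabilize an unstable variety against all test configurations, singular
ones included.

\begin{corr}\label{ex}
\begin{enumerate}
\item The automorphism group of a K-polystable Poisson del Pezzo
surface, or of a K-polystable lc symplectic Fano variety, is reductive.
\item In every even dimension, there is a K-polystable Poisson Fano
manifold $\langle X,\sigma\rangle$ such that $X$ is not K-semistable.
\end{enumerate}
\end{corr}

\section{Proofs.}

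We start with Theorem~\ref{special}. We will need the theorem of
F.~Campana and M.~P\u{a}un \cite{CP}: if $\Delta$ is a reduced simple
normal crossing divisor on a projective manifold $\Phi$, and
$K_\Phi+\Delta$ is pseudoeffective, then every torsion-free quotient of
a tensor power of $\Omega^1_\Phi(\log\Delta)$ has pseudoeffective
determinant.

\begin{lemma}\label{ext}
Let $\X$ be an admissible test configuration, and let $f:\Y \to \X$ be
a projective birational map, with $\Y$ normal, all of whose exceptional
divisors lie in the central fiber $\Y_0$. Assume that $(\Y,\Y_0)$ is
log canonical and that $K_\Y$ is $f$-nef. Then $\Sigma$ has no poles on
$\Y$.
\end{lemma}

\begin{proof}
The divisor $\Y_0$ is reduced and Cartier, and its complement is klt.
Hence $\Y$ is klt, and $\Y_0$ is Cohen--Macaulay and semi-log
canonical. Near a general point of a divisor in $\Y_0$, either $t$ is
smooth, or $\Y$ is \'etale locally the product of $\{xy=t^k\}$ and an
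affine space with coordinates $z_i$. In the latter case $\T_{\Y/\A^1}$
is free, with basis $x\partial_x-y\partial_y$, $\partial_{z_i}$. Thus
if $E^\nu$ is the normalization of a component of $\Y_0$, with reduced
conductor $\Delta$, then outside codimension $2$ in $E^\nu$, the sheaf
$\T_{\Y/\A^1}$ is locally free and restricts to
$\T_{E^\nu}(-\log\Delta)$. By adjunction, $(E^\nu,\Delta)$ is log
canonical and $K_{E^\nu}+\Delta$ is nef over $\X$.

Assume that $\Sigma$ has poles, and let $\mu>0$ be their maximal order.
Let $Z$ be the union of the components of $\Y_0$ along which the order
is $\mu$, and let $Z'$ be the union of the other components. All
components of $Z$ are exceptional. Choose one whose image
$F \subset \X$ has maximal dimension. The fiber of $f$ over the generic
point of $F$ is connected, and it meets $Z'$, since $Z'$ contains the
strict transform of $\X_0$. So it contains a point $y \in Z \cap Z'$.
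Being Cohen--Macaulay, $\Y_0$ is locally connected in codimension $1$.
Therefore there are components $E \subset Z$ and $E' \subset Z'$ which
meet along a prime divisor $\Gamma \subset E$ passing through $y$. By
the choice of $F$, we have $f(\Gamma)=f(E)=F$.

The field $t^\mu\Sigma$ is regular on $\Y$. It vanishes along $E'$, but
not along $E$. It thus gives a non-zero section of
$\Lambda^p\T_{E^\nu}(-\log\Delta)$ which vanishes along a divisor
dominating $F$. Let $\Phi$ be a component of a general fiber of
$E^\nu \to F$ which meets this divisor, and let $\Gamma_\Phi \neq 0$ be
the intersection. The pair $(\Phi,\Delta|_\Phi)$ is projective and log
canonical, with nef log canonical class. Outside codimension $2$, the
bundle $\T_{E^\nu}(-\log\Delta)|_\Phi$ is an extension of a trivial
bundle by $\T_\Phi(-\log\Delta|_\Phi)$. Filtering its $p$-th exterior
power and dualizing, we obtain for some $j \geq 0$ a non-zero map
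$$
\Omega^j_\Phi(\log\Delta|_\Phi) \to \calo_\Phi(-\Gamma_\Phi)
$$
defined outside codimension $2$. Pass to a log resolution of $\Phi$ and
add the exceptional divisors to the boundary, so that the log canonical
class remains pseudoeffective. Our map then defines a rank $1$ quotient
of the bundle of logarithmic $j$-forms, and this quotient has negative
degree on a general complete intersection curve pulled back from
$\Phi$. This contradicts \cite{CP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{special}.]
For any test configuration $\X$, Li and Xu \cite{LX1} construct an
integer $d \geq 1$ and a special test configuration $\X^s$ with
$\DF(\X^s) \leq d\DF(\X)$, and they show that equality holds only if
$\X$ is special. So it suffices to check that if $\X$ is admissible,
then so is $\X^s$.

The construction has three steps. The first one is a normalized base
change $t \mapsto t^k$, followed by the log canonical modification. A
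field tangent to the fibers stays regular after a normalized base
change, as one sees in local coordinates at a general point of a
component of the central fiber. To the modification we apply
Lemma~\ref{ext}. The second step is a minimal model program with
scaling. It gives a test configuration $\X^{ac}$ such that
$(\X^{ac},\X^{ac}_0)$ is log canonical. Since it extracts no divisors,
it creates no poles. In the third step one makes another base change,
and produces $\X^s$ such that the divisor $\X^s_0$ has discrepancy $0$
over the klt variety $\X^{ac}$. By \cite[Corollary 1.4.3]{BCHM}, this
divisor appears on a crepant model $\Y \to \X^{ac}$ with no other
exceptional divisors. Lemma~\ref{ext} applies to $\Y$, so that $\Sigma$
is regular along $\X^s_0$.

Finally, let $\X$ be special, with valuation $v$. The local ring of the
generic point of $\X_0$ is a localization of the $\C[t]$-algebra
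generated by the functions $t^{-v(f)}f$, $f \in \C(X)^*$. It is closed
under the bracket if and only if \eqref{poi} holds.
\end{proof}

Let now $s \neq 0$ be an $n$-vector field with divisor $D$. For any
valuation $v$ and any real $c \in [0,1)$, set $w(v)=v(D)-A(v)$ and
\begin{equation}\label{beta}
\beta_c(v)=A(v)-cv(D)-(1-c)S(v)
=(1-c)\left(\beta(v)-\frac{c}{1-c}\,w(v)\right).
\end{equation}
If $v$ comes from a special test configuration $\X$, then the log
discrepancy of $\X_0$ over $X \times \A^1$ is $A(v)+1$. It follows that
$\Sigma$ vanishes along $\X_0$ to order $w(v)$. So, by
Theorem~\ref{special}, the pair $\langle X,s\rangle$ is K-semistable if
and only if
\begin{equation}\label{crit}
\beta(v) \geq 0 \quad\text{for all special $v$ with } w(v) \geq 0.
\end{equation}
Whether $\X$ is admissible or not, $t^{-w(v)}\Sigma$ restricts to a
non-zero section $s_0$ on $\X_0$. Its divisor $D_0$ is the limit of
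$D$, and for rational $c$ we say that $v$ is {\em special for $(X,cD)$}
if $(\X_0,cD_0)$ is klt. We will use the following known facts, in
which $c \in [0,1)$ is rational.

\begin{itemize}
\item[(K1)] The pair $(X,cD)$ is a K-semistable log Fano pair if and
only if $\beta_c(v) \geq 0$ for all $v$. If it is klt, it suffices to
check the valuations which are special for $(X,cD)$ (\cite{F},
\cite{L}, \cite{LX1}).
\item[(K2)] Let $(X,cD)$ be K-semistable. Then $\beta_c(v)=0$ if and
only if $v$ is special for $(X,cD)$ and the central fiber is
K-semistable. If $(X,cD)$ is K-polystable, all these test
configurations are products; otherwise, one of them has a K-polystable
central fiber. Any two of them extend to a $\gm^2$-equivariant family
of K-semistable pairs over $\A^2$ (\cite{BX}, \cite[Section 3]{LWX}).
\item[(K3)] Let $(X,cD)$ be klt, and assume that
$$
\delta(X,cD)=\inf_v\frac{A(v)-cv(D)}{(1-c)S(v)}<1.
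$$
Then the infimum is attained by a valuation which is special for
$(X,cD)$, and for which $\delta(\X_0,cD_0)=\delta(X,cD)$ (\cite{LXZ},
\cite{BLZ}).
\item[(K4)] K-semistability is open in families of log Fano pairs
\cite{BLX}. For $0<\delta_0\leq 1$, Fano varieties with fixed $n$, $V$
and with $\delta(X) \geq \delta_0$ form an algebraic stack of finite
type with affine diagonal (\cite{J}, \cite{X}).
\end{itemize}

Denote by $I(X,s)$ the set of all real $c \in [0,1)$ such that
$\beta_c(v) \geq 0$ for every $v$. It is an interval, closed in $[0,1)$
and possibly empty. If it is not empty, then \eqref{crit} holds by
\eqref{beta}. We have to prove the converse, and to show that the
interval contains a rational number.

By the ACC for log canonical thresholds \cite{HMX}, there is a rational
$\eps \in (0,1)$, depending only on $n$, such that $(X,D)$ is log
canonical as soon as $(X,(1-\eps)D)$ is. We fix this $\eps$. The use of
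ACC in the next lemma is familiar from the theory of wall crossing,
cf.\ \cite{Z}, \cite{A+}.

\begin{lemma}\label{lc}
If $\langle X,s\rangle$ is K-semistable and $(X,D)$ is log canonical,
then $I(X,s) \supset [1-\eps,1)$.
\end{lemma}

\begin{proof}
Let $c \in [1-\eps,1)$ be rational, and let $v$ be special for the klt
pair $(X,cD)$. By the choice of $\eps$, the pair $(\X_0,D_0)$ is log
canonical; that is, $w \leq 0$ for all valuations on $\X_0$. The
$\gm$-action on $\X_0$ and its inverse define two product test
configurations, along whose central fibers the invariant extension of
$s_0$ has orders $w(v)$ and $-w(v)$. Hence $w(v)=0$, and
$\beta_c(v)=(1-c)\beta(v) \geq 0$ by \eqref{crit}. Now apply (K1).
\end{proof}

When $(X,D)$ is not log canonical, we need a way to add two valuations.
It is provided by \cite[Theorem 3.11]{XZ}: if $\ia_\bullet$ and
$\ib_\bullet$ are graded sequences of ideals primary to the maximal
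ideal of a klt singularity, and $\ic_k=\sum_i \ia_i \cap \ib_{k-i}$,
then
\begin{equation}\label{xz}
\lct(\ic_\bullet) \leq \lct(\ia_\bullet)+\lct(\ib_\bullet),
\end{equation}
where $\lct(\ic_\bullet)=\sup_k k\lct(\ic_k)$. In the next lemma we
allow $u$ to be the trivial valuation, for which $\beta=w=0$.

\begin{lemma}\label{sum}
For any two integer-valued valuations $v_1$, $v_2$ and any $\eta>0$,
there is a special or trivial valuation $u$ such that
$$
\beta(u) \leq \beta(v_1)+\beta(v_2)+\eta, \qquad
w(u) \geq w(v_1)+w(v_2).
$$
\end{lemma}

\begin{proof}
Let $R_m=H^0(X,\calo_X(-mK_X))$, where $m$ runs over the multiples of a
fixed $r$ such that $-rK_X$ is very ample. The cone
$C=\Spec\bigoplus_m R_m$ is klt. For a valuation $v$ on $X$, possibly
trivial, and a rational $a>0$, there is a $\gm$-invariant valuation on
$C$ whose value on $f \in R_m$ is $v(f)+am$. It is centered at the
vertex and has log discrepancy $A(v)+a$, and all invariant divisorial
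valuations centered at the vertex are of this form.

Let $\wt{v}_1$, $\wt{v}_2$ correspond to $v_1$, $v_2$ and $a=1$, and let
$\ia_\bullet$, $\ib_\bullet$ be their valuation ideals. Put
$N=A(v_1)+A(v_2)+2$. Then \eqref{xz} gives $k\lct(\ic_k) \leq N$ for
all $k$.

Fix $m>0$. A non-zero $f \in R_m$ lies in $\ic_{l(f)}$, where
$l(f)=v_1(f)+v_2(f)+2m$. The function $l$ takes finitely many values on
$R_m$; let $k$ be divisible by all of them. The ideal $\ic_k$ is
homogeneous, so that its log canonical threshold is computed by a
$\gm$-invariant Koll\'ar component \cite{LX2}. Let $\wt{u}$ be the
corresponding valuation, normalized by $\wt{u}(\ic_k)=k$. It is given
by some $u$ and $a$. Its associated graded ring is finitely generated,
with klt spectrum, and therefore $u$ is special or trivial (\cite{LX2},
\cite{LWX}). We have
$$
A(u)+a=k\lct(\ic_k) \leq N.
$$
Moreover, $f^{k/l(f)} \in \ic_k$, so that $u(f)+am \geq l(f)$.
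Eliminating $a$, we get
\begin{equation}\label{dom}
\frac{u(f)}{m}-A(u) \geq
\sum_{i=1,2}\left(\frac{v_i(f)}{m}-A(v_i)\right),
\qquad 0 \neq f \in R_m.
\end{equation}
For $f=s^m$, this is the required inequality for $w$.

Denote by $S_m(v)$ the maximum, over all bases of $R_m$, of the average
of $v(f)/m$ over the basis. It is attained on any basis compatible with
the filtration by $v$. By \cite{BJ}, $S_m(v) \to S(v)$, and there are
numbers $\eta_m \to 0$ such that $S_m(v) \leq (1+\eta_m)S(v)$ for all
$v$ simultaneously. Average \eqref{dom} over a basis compatible with
both $v_1$ and $v_2$. The result is
$$
\beta(u) \leq \eta_mS(u)+\sum_{i=1,2}(A(v_i)-S_m(v_i)).
$$
Although $u$ depends on $m$, we have $S(u) \leq A(u)/\delta(X) \leq
N/\delta(X)$. So it remains to take $m$ large enough.
\end{proof}

\begin{lemma}\label{nonempty}
If $\langle X,s\rangle$ is K-semistable, then $I(X,s)$ contains a
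number $c \leq 1-\eps$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lc}, we may assume that $(X,D)$ is not log canonical, so
that there are valuations with $w>0$. By Lemma~\ref{sum}, \eqref{crit}
and homogeneity, we have
\begin{equation}\label{two}
w(v_1)+w(v_2) \geq 0 \quad\Longrightarrow\quad
\beta(v_1)+\beta(v_2) \geq 0
\end{equation}
for any two valuations. Taking $v_1=v_2$, we see that $\beta(v) \geq 0$
whenever $w(v) \geq 0$. Thus
$$
\tau=\inf\{\beta(v)/w(v) \mid w(v)>0\}
$$
is a non-negative real number, and $\beta(v) \geq \tau w(v)$ if
$w(v) \geq 0$. If $w(v')<0$, take any $v$ with $w(v)>0$ and rescale it
so that $w(v)=-w(v')$. Then \eqref{two} gives
$\beta(v') \geq w(v')\beta(v)/w(v)$, and by varying $v$ we get
$\beta(v') \geq \tau w(v')$. By \eqref{beta}, the number
$c=\tau/(1+\tau)$ lies in $I(X,s)$. In particular $(X,cD)$ is log
canonical, whence $c<1-\eps$.
\end{proof}

For pairs which are known to be K-semistable at some rational $c$, the
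first claim of the next lemma is contained in \cite{Z}. We give a proof
because a priori $I(X,s)$ might consist of one irrational number.

\begin{lemma}\label{walls}
There is a finite set $W \subset [0,1) \cap \Q$, depending only on $n$
and $V$, which contains $0$ and all the endpoints, other than $1$, of
all non-empty intervals $I(X,s)$. Moreover, if $b<1$ is the right
endpoint of $I(X,s)$, then there is a valuation $v$ with $\beta_b(v)=0$
and $w(v)>0$. If $b>0$ is the left endpoint, then there is one with
$\beta_b(v)=0$ and $w(v)<0$.
\end{lemma}

\begin{proof}
Let $\gamma(c)=\inf_v\,(A(v)-cv(D))/S(v)$, so that $c \in I(X,s)$ if
and only if $\gamma(c) \geq 1-c$. As an infimum of affine functions,
$\gamma$ is concave and upper semicontinuous. Hence it is continuous
for $0 \leq c<\lct(X,D)$, where it is finite.

We claim that there is a finite set $\Lambda$ of affine functions with
rational coefficients, depending only on $n$ and $V$, with the
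following property: if $c \in [0,1)$ is rational and
$\eps/2 \leq \gamma(c)<1-c$, then $\gamma(c)=\ell(c)$ for some
$\ell \in \Lambda$.

Indeed, apply (K3), and let $T \subset \Aut(\X_0,D_0)$ be a maximal
torus containing the image of $\gm$. Let $P$ be the moment polytope of
the canonical action of $T$ on $-K_{\X_0}$, let $q$ be the barycenter
of the Duistermaat--Heckman measure, and let $\chi$ be the weight of
$s_0$. These data are rational. A non-zero cocharacter $\xi$ of $T$
defines a valuation $v_\xi$ on $\X_0$ with
$$
A(v_\xi)=-\min_P\xi, \quad
S(v_\xi)=A(v_\xi)+\langle q,\xi\rangle, \quad
v_\xi(D_0)=A(v_\xi)+\langle\chi,\xi\rangle.
$$
For the cocharacter which comes from the test configuration, these
three numbers are the same as for the minimizing valuation on $X$.
Since $\delta(\X_0,cD_0)=\delta(X,cD)$, it follows that $\gamma(c)$ is
the minimum over $\xi$ of
$$
\frac{A(v_\xi)-cv_\xi(D_0)}{S(v_\xi)}.
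$$
The numerator and the denominator are linear on the cones of the normal
fan of $P$, so that the minimum is attained on a ray of this fan. Thus
$\gamma(c)$ is the value of one of finitely many rational affine
functions determined by $(P,q,\chi)$. Now
$\delta(\X_0) \geq \gamma(c) \geq \eps/2$, so by (K4) the pairs
$(\X_0,D_0)$ lie in a bounded family. After stratifying its base and
passing to finite covers, we may assume that maximal tori of the fibers
form a split torus over each stratum, and then $(P,q,\chi)$ is locally
constant. This proves the claim.

Let now $b \in I(X,s)$ be a limit of points of $[0,1)$ which lie
outside $I(X,s)$. We have $b \leq 1-\eps$: this follows from
Lemma~\ref{lc} if $(X,D)$ is log canonical, and from the choice of
$\eps$ if it is not. Since $\gamma(b)>0$, we also have $b<\lct(X,D)$,
and by continuity $\gamma(b)=1-b \geq \eps$. By the claim and by
continuity again, $\gamma$ coincides with a single $\ell \in \Lambda$
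on any sufficiently small open interval $J$ adjacent to $b$ and lying
in $[0,1) \setminus I(X,s)$. We have $\ell(b)=1-b$, while $\ell(c)<1-c$
on $J$. This leaves finitely many possibilities for $b$, all of them
rational.

Finally, choose a rational $c \in J$ and a valuation $v$ which computes
$\gamma(c)$. The affine function $x \mapsto (A(v)-xv(D))/S(v)$ is at
least $\ell$ on $J$ and agrees with it at $c$, so it is equal to
$\ell$. Therefore $\beta_b(v)=0$ and $\beta_c(v)<0$. By \eqref{beta},
$w(v)$ has the same sign as $c-b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.]
Claim (i) follows from (K1), Lemma~\ref{nonempty} and
Lemma~\ref{walls}.

Assume that $(X,cD)$ is K-polystable for some $c>0$. An admissible
special test configuration with $\DF=0$ has $\beta=0$ and $w \geq 0$.
Since $\beta_c=-cw \geq 0$, we get $w=\beta_c=0$. By (K2), it is a
product test configuration for $(X,cD)$, and $w=0$ means that the
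corresponding $\gm$-action preserves $s$. So $\langle X,s\rangle$ is
K-polystable.

Conversely, let $\langle X,s\rangle$ be K-polystable. Assume first that
$I(X,s)$ has an interior point, and let $c$ be any rational interior
point. If $\beta_c(v)=0$, then the affine function
$x \mapsto \beta_x(v)$ is non-negative near $c$, hence identically
zero. Thus $\beta(v)=w(v)=0$, and the central fiber is isomorphic to
$(X,D)$ by Definition~\ref{stab}. By (K2), $(X,cD)$ is K-polystable.
Together with Lemma~\ref{lc}, this also proves (iii).

It remains to consider the case $I(X,s)=\{c\}$. If $c=0$, then
Lemma~\ref{walls} and (K2) give an admissible special test
configuration with $\DF=0$ and $\Sigma|_{\X_0}=0$, which is impossible.
So $c>0$. Assume that $(X,cD)$ is not K-polystable, and let $v_1$
define its degeneration to a K-polystable pair $(X',cD')$. As above,
$w(v_1) \neq 0$. By Lemma~\ref{walls}, there is an integer-valued $v_2$
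with $\beta_c(v_2)=0$ such that $w(v_2)$ has the opposite sign.
Consider the family over $\A^2$ provided by (K2). Its fiber over the
origin is a K-semistable special degeneration of $(X',cD')$, hence
isomorphic to it. On the total space, the divisor of the invariant
extension of $s$ is the sum of the closure of $D \times \gm^2$, which
contains no fibers, and of the divisor of
$t_1^{w(v_1)}t_2^{w(v_2)}$. Pull the family back by the map
$$
t \mapsto (t_1,t_2)=\left(t^{|w(v_2)|},t^{|w(v_1)|}\right).
$$
We obtain a special test configuration with $w=0$ and with central
fiber $(X',D')$. By (K2) it has $\beta_c=0$, hence $\beta=0$. Therefore
$(X',D') \cong (X,D)$, a contradiction.
\end{proof}

We now turn to moduli. Let $R$ be a discrete valuation ring essentially
of finite type over $\C$, with uniformizer $\pi$ and fraction field
$K$. Consider the stacks
$$
\Theta_R=[\Spec R[x]/\gm], \qquad
\overline{ST}_R=[\Spec (R[x,y]/(xy-\pi))/\gm],
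$$
where $x$ and $y$ have weights $1$ and $-1$. Each has a unique closed
point $o$, of codimension $2$. By \cite[Theorem A]{AHH}, an algebraic
stack of finite type with affine diagonal has a separated good moduli
space if and only if every map to it from $\Theta_R \setminus o$ or
$\overline{ST}_R \setminus o$ extends over $o$. We need two more known
facts.

\begin{itemize}
\item[(K5)] A family of K-semistable log Fano pairs over
$\Theta_R \setminus o$ or $\overline{ST}_R \setminus o$ extends over
$o$ as such a family \cite{ABHX}.
\item[(K6)] A K-semistable log Fano pair over $K$ extends to a family
of K-semistable log Fano pairs over $R$, after a finite extension of
$K$ \cite{LXZ}.
\end{itemize}

We apply them to boundaries $cD$ with $D \sim -K_X$. In both cases this
linear equivalence extends to the total space, so that we again obtain
a family of Fano varieties. Invariants of fibers are always computed
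over the algebraic closure of the residue field, which is abstractly
isomorphic to $\C$.

Let $s \neq 0$ be an $n$-vector field on a Fano variety over $K$. By a
{\em model} we will mean an extension of this variety to a family $\X$
of Fano varieties over $R$. Denote by $e(\X)$ the order of $s$ along
the closed fiber, and by $I(\X)$ the interval associated to the closed
fiber and the section $\pi^{-e(\X)}s$.

\begin{lemma}\label{mono}
Let $\X$, $\X'$ be two models, and let $c \in I(\X)$, $c' \in I(\X')$
be rational numbers with $c<c'$. Then $e(\X) \leq e(\X')$, and if
equality holds, then $I(\X)=I(\X')$.
\end{lemma}

\begin{proof}
By (K4), the interval of the generic fiber contains $[c,c']$. Subdivide
$[c,c']$ by rational points, including all those in $W$, so that no two
consecutive points lie in $W$. By (K6), after a finite extension of
$K$, which multiplies $e$ by the ramification index, each of the
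subdivision points lies in the interval of some model. It suffices to
compare consecutive models. So we may assume that $W$ does not meet
$(c,c')$ and contains at most one of $c$, $c'$. Then either
$c \in I(\X')$, in which case we set $b=c$, or $c' \in I(\X)$, in which
case we set $b=c'$.

Both models are K-semistable for the coefficient $b$. Glue them to a
family over $\overline{ST}_R \setminus o$, using $\X$ over
$\{y \neq 0\}$ and $\X'$ over $\{x \neq 0\}$, and extend it over $o$ by
(K5). Denote the fiber over $o$ by $Y$. Put $e=e(\X)$, $e'=e(\X')$. The
section $\wt{s}=x^{-e}y^{-e'}s$ is regular, and its restriction to
every fiber other than $Y$ is non-zero. If $b>0$, its restriction to
$Y$ is also non-zero, since its divisor supports the boundary of a
family of pairs.

The restrictions of the family to the lines $\{x=0\}$ and $\{y=0\}$ are
special test configurations of the closed fibers of $\X$ and $\X'$.
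Both have $\beta_b=0$ by (K2). The invariant sections on them are
$\pi^{-e}s=y^{e'-e}\wt{s}$ and $\pi^{-e'}s=x^{e-e'}\wt{s}$. Hence their
orders $w$, $w'$ along $Y$ satisfy
$$
w \geq e'-e, \qquad w' \geq e-e',
$$
and in each case equality holds if and only if $\wt{s}|_Y \neq 0$. If
$b=c$, then the second test configuration has $\beta_{c'} \geq 0$, so
that $w' \leq 0$ by \eqref{beta}. If $b=c'$, then $b>0$, so that
$w=e'-e$, and the first one has $\beta_c \geq 0$, so that $w \geq 0$.
In both cases $e \leq e'$.

If $e=e'$, then in both cases $\wt{s}|_Y \neq 0$ and $w=w'=0$. So the
two test configurations have $\beta_a=0$ for every $a$. By (K2) and
(K4), the intervals $I(\X)$, $I(Y,\wt{s}|_Y)$ and $I(\X')$ have the
same rational points. By Lemma~\ref{walls}, they coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moduli}.]
A K-semistable pair $\langle X,s\rangle$ has $\delta(X) \geq \eps$.
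For $s \neq 0$ this follows from Lemma~\ref{nonempty}, and for $s=0$
all test configurations are admissible, so that $X$ is K-semistable.
By the Kawamata--Viehweg vanishing theorem, sections of
$\omega^{[-1]}$ form a vector bundle over the stack of Fano varieties
with $\delta \geq \eps$. In its total space, let $\M_0$ be the locus
where $X$ is K-semistable, and for rational $c \in (0,1)$, let $\M_c$
be the locus where $s \neq 0$ and $(X,cD)$ is K-semistable. These are
open by (K4), and their union is $\M$ by Theorem~\ref{main}. Thus $\M$
is algebraic and of finite type, with affine diagonal.

Maps $[\A^1/\gm] \to \M$ are admissible special test configurations
with K-semistable central fiber. They have $\DF=0$, because the action
on the central fiber and its inverse both define admissible test
configurations. Conversely, an admissible special test configuration of
a point of $\M_c$ with $\DF=0$ has $\beta_c=-cw \geq 0$, so that
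$cw=\beta_c=0$. By (K2), its central fiber lies in the same $\M_c$.

Consider a map to $\M$ from $\Theta_R \setminus o$ or
$\overline{ST}_R \setminus o$. If it factors through one of the $\M_c$,
then it extends over $o$ as a map to $\M_c$: the family extends by
(K5), and the section extends by reflexivity. We claim that it always
does factor in this way.

A map from $\Theta_R \setminus o$ consists of a family over $R$ and a
test configuration of its generic fiber. If the closed fiber lies in
$\M_c$, then so does the generic fiber, and we have just seen that so
does its degeneration. A map from $\overline{ST}_R \setminus o$
consists of two families $\X$, $\X'$ over $R$ with the same generic
fiber. Let their closed fibers lie in $\M_c$ and $\M_{c'}$; we may
assume that $c<c'$. Then $s$ is non-zero on the closed fiber of $\X'$
and regular on $\X$, so that $e(\X')=0 \leq e(\X)$. By
Lemma~\ref{mono}, $e(\X)=0$ and $I(\X)=I(\X')$. Hence both closed
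fibers lie in $\M_{c'}$.

We conclude that $\M$ and all the $\M_c$ have separated good moduli
spaces. In a stack with a good moduli space, the specialization of a
$\C$-point to a closed point is realized by a map from $[\A^1/\gm]$
\cite{AHH}. By our description of such maps and by
Theorem~\ref{special}, the closed points of $\M$ are exactly the
K-polystable pairs.

It remains to find the limit of $\langle X,\lambda s\rangle$. If $X$ is
K-semistable, it is $\langle X,0\rangle$. Otherwise the left endpoint
$b$ of $I(X,s)$ is positive. Then Lemma~\ref{walls} and (K2) give a
special test configuration $\X$ with $\beta_b=0$ and $w<0$, and
$\langle \X,t^{-w}\Sigma\rangle$ is a family in $\M_b$ whose fiber over
$t \neq 0$ is $\langle X,t^{|w|}s\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sympl}.]
We first show that a special test configuration $\X$ is admissible for
$\sigma$ if and only if it is admissible for $s=\sigma^m$. One
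direction is clear. For the other, note that $w \leq 0$ since $(X,D)$
is log canonical, so that admissibility for $s$ means $w=0$.

The divisor $D$ is reduced and preserved by Hamiltonian vector fields.
Hence at the general points of $D$, the field $\sigma$ is a section of
$\Lambda^2\T_X(-\log D)$, and it is non-degenerate as such. Thus
$\Omega=\sigma^{-1}$ is a reflexive $2$-form with logarithmic poles
along $D$. Pull it back to the log canonical pair
$(X \times \A^1, D \times \A^1+X \times 0)$. By the extension theorem
\cite[Theorem 1.5]{GKKP}, it has at most a logarithmic pole along any
divisor over $X \times \A^1$, and in particular along $\X_0$. So
$\Omega$ is regular at the generic point of $\X_0$ as a relative
$2$-form. Its top power has order $-w=0$ there. Therefore it is
non-degenerate, and its inverse $\Sigma$ is regular.

By Theorem~\ref{special}, $\langle X,\sigma\rangle$ is K-semistable if
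and only if $\langle X,s\rangle$ is, and if the former is K-polystable,
so is the latter. Conversely, let $\langle X,s\rangle$ be K-polystable.
We have seen in the proof of Theorem~\ref{main} that an admissible
special test configuration with $\DF=0$ then comes from a $\gm$-action
on $X$ which preserves $s$. The inverse action is also admissible for
$s$, hence for $\sigma$. So $\sigma$ has no components of positive or
negative weight, that is, it is invariant. Thus
$\langle X,\sigma\rangle$ is K-polystable. The first claim now follows
from Theorem~\ref{main}~(iii).

For a family $\X \to B$, homomorphisms
$\Lambda^2\Omega^1_{\X/B} \to \calo_\X$ are represented by an affine
$B$-scheme of finite type. The Jacobi identity and the equation
$\sigma^m=s$ are closed conditions. Therefore $\sigma \mapsto \sigma^m$
defines an affine map $\Ps \to \M_c$ of finite type; here we use the
fact that all the pairs $(X,D)$ in $\M_c$ are log canonical. By
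\cite[Lemma 4.14, Theorem 4.16]{Al}, $\Ps$ has a good moduli space,
which is affine and of finite type over that of $\M_c$. Its closed
points are identified in the same way as for $\M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ex}.]
Closed points of a stack with a good moduli space have reductive
stabilizers \cite{Al}; this gives (i). For (ii), let $X$ be the blow-up
of $\PP^2$ at a point, which has non-zero Futaki invariant, and let
$\sigma$ vanish on a smooth anticanonical curve $D$. The only
valuations with $w \geq 0$ are the multiples of $\ord_D$, and
$$
\beta(\ord_D)=1-\int_0^1(1-x)^2dx=\frac23>0.
$$
By Theorem~\ref{special}, $\langle X,\sigma\rangle$ is K-polystable.
The powers $X^m$ with the product Poisson structure are lc symplectic,
and they are not K-semistable as varieties. A product of K-polystable
log Fano pairs is K-polystable \cite{Zh}, so by Theorem~\ref{sympl},
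these powers are K-polystable as Poisson varieties.
\end{proof}

\end{document}
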